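\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\title[Rigidity of Derivations: A Short Proof]{Rigidity of Derivations
in Euclidean Spaces:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\Upsilon}
\newcommand{\e}{\epsilon}
\newcommand{\Li}{L^\infty}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\begin{abstract}
Gong proved for $k=1,2$ that a Radon measure on $\R^k$ is absolutely
continuous if its module of Weaver derivations has rank $k$. We give a
short, self-contained proof that works for every $k$. The only geometric
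step is an explicit formula: a maximum over permutations, whose proximal
map flattens a given compact null set and is uniformly close to the
identity.

The same construction gives a short proof of Cheeger's conjecture on the
charts of spaces with a doubling measure and a Poincar\'e inequality.
\end{abstract}

\maketitle
\tableofcontents

%=========================================================================
\section{Introduction}

A derivation, in the sense of Weaver \cite{Weaver}, is a way of
differentiating bounded Lipschitz functions almost everywhere with respect
to a measure. It must obey the Leibniz rule and be weak-$*$ continuous; see
Definition \ref{defn_deriv}. The partial derivatives on $\R^k$ have both
properties for Lebesgue measure. This paper gives an elementary reason why
no singular measure has as many independent derivations.

\subsection{Rigidity of Measures and Derivations}

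For $k\in\{1,2\}$, the following is the main theorem of Gong \cite{Gong}.

\begin{thm}\label{thm_rigidity}
Let $k\ge1$ and let $\mu$ be a Radon measure on $\R^k$ whose module of
derivations has rank $k$. Then $\mu$ is absolutely continuous with respect
to Lebesgue measure. Furthermore, every derivation has the form
$\sum_{i=1}^k b_i\,\partial_i$ with $b_i\in\Li(\R^k,\mu)$.
\end{thm}

Gong's planar proof starts from the theorem of Alberti, Cs\"ornyei, and
Preiss \cite{ACP} that covers a null set by Lipschitz stripes. He makes the
stripes disjoint, uses them to approximate the coordinate functions, and
treats their boundaries by a separate study of $1$-dimensional sets.

The result is also known for general $k$. One passes from derivations to
Alberti representations, following Schioppa \cite{Schioppa}, and applies
the theorem of De Philippis and Rindler \cite{DR}, whose proof uses
blow-ups and singular integral estimates. Arroyo-Rabasa and Aussedat
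\cite[Sect 4]{AA} have reproved the latter theorem by a blow-up and an
$\mathcal A$-quasiconvex test function. Its consequence for top-dimensional
currents is reproved in \cite[Thms 4.10--4.11]{Nuclear}, with the help of a
quoted estimate for the singular part of a measure. For quantitative
results see \cite{BW} and, in the plane, \cite{DP}.

We use none of these results. Like Gong, we test the continuity of
derivations on functions adapted to a null set. Ours are the components of
the following vector fields.

\begin{thm}\label{thm_field}
Let $K\subset\R^k$ be a compact Lebesgue null set and let $\e>0$. There is
a smooth, $2$-Lipschitz map $F:\R^k\to\R^k$ such that
$$
|F|\le\e \ \text{ on } \R^k \qquad\text{and}\qquad
\Div F\ge1 \ \text{ on } K.
$$
\end{thm}

If there are $k$ independent derivations, then $\Div F$ can be written in
terms of them. Continuity forces $\int_K\Div F\,d\mu\to0$ as $\e\to0$, and
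so $\mu(K)=0$.

To find $F$, we cover $K$ by $N$ small balls with centers $x_1,\dots,x_N$,
take $N+1$ lattice points $p_0,\dots,p_N$ near the origin, and put
\begin{equation}\label{eq_w}
w(y)\;:=\;\max_{\pi}\Big(p_{\pi(0)}\cdot y
-\frac12\sum_{i=1}^N|x_i-p_{\pi(i)}|^2\Big),
\end{equation}
where $\pi$ runs over the permutations of $\{0,\dots,N\}$. Exchanging
$\pi(0)$ with $\pi(i)$ shows that the proximal map $G$ of $w$ sends the
$i$th ball into a finite union of hyperplanes. Then $F$ is a mollification
of $\id-G$.

The closest earlier work is that of G\'asp\'ar. The idea of flattening a
set by the proximal map of a polyhedral convex function is his
\cite{Gaspar1}. In his solution of Laczkovich's problem \cite{Gaspar2}, he
shows that every compact null set can be flattened in this way with
arbitrarily small displacement. That proof is indirect: it combines
Brouwer's fixed point theorem, a compactness argument, and the theory of
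generalized strips from \cite{Gaspar1}. Formula \eqref{eq_w} replaces all
three. The formula is a tropical determinant, and the exchange argument is
adapted from the tropical Cramer rule \cite{RST,AGG}, by which a tropical
hypersurface with $N+1$ given monomials passes through any $N$ points.
Vector fields with prescribed divergence on a large set for a singular
measure were constructed in \cite{DM}, using cone-null sets.

What is new here, to our knowledge, is the use of \eqref{eq_w} to flatten
null sets, and the resulting proof of Theorem \ref{thm_rigidity}. Its
deepest ingredients are Rademacher's theorem and the Weierstrass
approximation theorem.

\subsection{Applications to Metric Spaces}

Gong used his theorem to settle the $2$-dimensional case of a conjecture of
Cheeger \cite[Conj 4.63]{Cheeger}. The general case is due to De Philippis,
Marchese, and Rindler \cite{DMR}. It also follows quickly from Theorem
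\ref{thm_field}.

\begin{thm}\label{thm_cheeger}
Let $(X,\rho,\mu)$ be a complete metric space with a doubling measure and a
$p$-Poincar\'e inequality, where $1\le p<\infty$.
\begin{enumerate}
\item If $(U,\xi)$ is a $k$-dimensional chart, then $\xi_\#(\mu\lfloor U)$
is absolutely continuous with respect to Lebesgue measure. In particular,
$\mathcal H^k(\xi(U))>0$.
\item If $(X,\rho)$ is the Euclidean space $\R^k$, then $\mu$ is absolutely
continuous with respect to Lebesgue measure.
\end{enumerate}
\end{thm}

\subsection{Plan of the Paper}

Section 2 recalls the definitions and proves two standard lemmas. Theorems
\ref{thm_field} and \ref{thm_rigidity} are proved in Section 3. Section 4
contains the application to metric spaces and is not needed for the rest.

%=========================================================================
\section{Preliminaries}

\subsection{Notation}

Lebesgue measure on $\R^k$ is $m_k$, and a \emph{null set} is a set of
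$m_k$-measure zero. Balls $B(x,r)$ are open. Radon measures are Borel
regular and finite on bounded sets; we do not require full support. We
write $L(f)$ for the Lipschitz constant of $f$, and $\Lip_b(\R^k)$ for the
algebra of bounded Lipschitz functions, with the norm
$\max\{\|f\|_\infty,L(f)\}$.

A Lipschitz function on $\R^k$ is differentiable $m_k$-a.e., its gradient
is its distributional gradient, and this gradient vanishes $m_k$-a.e.\ on
each level set \cite{EG}.

\subsection{Proximal Maps}

The map $G$ in the next lemma is the \emph{proximal map} of $w$, introduced
by Moreau \cite{Moreau}.

\begin{lemma}\label{lemma_prox}
Let $w:\R^k\to\R$ be convex and $\e$-Lipschitz. For each $x\in\R^k$, the
function $y\mapsto w(y)+\frac12|x-y|^2$ has a unique minimizer $G(x)$. The
map $G$ is $1$-Lipschitz and satisfies $|G(x)-x|\le\e$. If $w$ is
differentiable at $y=G(x)$, then $x=y+\nabla w(y)$.
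\end{lemma}

\begin{proof}
The function is continuous and tends to infinity, so it has a minimizer
$y$. Comparing $y$ with $y+t(z-y)$, using convexity, and letting
$t\downarrow0$, we get
\begin{equation}\label{eq_subgrad}
w(z)-w(y)\;\ge\;(x-y)\cdot(z-y)\qquad\text{for all } z\in\R^k.
\end{equation}
This gives the last assertion, and the choice $z=x$ gives $|x-y|\le\e$. Let
$y'$ be a minimizer for $x'$. Adding \eqref{eq_subgrad} for $(x,y,z=y')$
and for $(x',y',z=y)$ yields $|y-y'|^2\le(x-x')\cdot(y-y')$. Hence
$|y-y'|\le|x-x'|$, which also proves uniqueness.
\end{proof}

\subsection{Derivations \& the Chain Rule}

Fix a Radon measure $\mu$ on $\R^k$. On bounded subsets of $\Lip_b(\R^k)$,
weak-$*$ convergence is pointwise convergence, so the definition in
\cite{Weaver,Gong} reads as follows.

\begin{defn}\label{defn_deriv}
A linear map $\delta:\Lip_b(\R^k)\to\Li(\R^k,\mu)$ is a \emph{derivation}
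if
\begin{enumerate}
\item $\delta(fg)=f\,\delta g+g\,\delta f$ for all $f$ and $g$;
\item whenever a bounded net $f_\alpha$ in $\Lip_b(\R^k)$ converges
pointwise to $f$, the net $\delta f_\alpha$ converges weak-$*$ to
$\delta f$ in $\Li(\R^k,\mu)$.
\end{enumerate}
The derivations form an $\Li(\R^k,\mu)$-module $\U(\R^k,\mu)$. We call
$\delta_1,\dots,\delta_n$ \emph{linearly independent} if a relation
$\sum_i\lambda_i\delta_i=0$ with $\lambda_i\in\Li(\R^k,\mu)$ forces all
$\lambda_i=0$. The \emph{rank} of the module is the largest size of a
linearly independent set.
\end{defn}

The following form of the Chain Rule is well known; compare
\cite[Sect 2]{Gong}.

\begin{lemma}\label{lemma_chain}
For each $\delta\in\U(\R^k,\mu)$ there is a bounded Borel vector field $b$
such that
\begin{equation}\label{eq_chain}
\delta f\;=\;b\cdot\nabla f\qquad\mu\text{-a.e.}
\end{equation}
for every smooth $f\in\Lip_b(\R^k)$. If $\delta$ vanishes on all such $f$,
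then $\delta=0$. If $\mu\ll m_k$, then \eqref{eq_chain} holds for every
$f\in\Lip_b(\R^k)$.
\end{lemma}

\begin{proof}
Put $\theta(x):=(\arctan x_1,\dots,\arctan x_k)$ and
$b_i:=(1+x_i^2)\,\delta\theta_i$. Both sides of \eqref{eq_chain} are linear
in $f$ and obey the Leibniz rule, so both vanish on constants. They agree
on each $\theta_i$, and hence on $P\circ\theta$ for every polynomial $P$.

Let $f\in\Lip_b(\R^k)$ be smooth. Fix $\psi\in C_0^\infty(\R^k)$ equal to
$1$ near the origin, and put $f_j(x):=\psi(x/j)f(x)$. Then
$f_j\circ\theta^{-1}$ is smooth and compactly supported in the cube
$(-\pi/2,\pi/2)^k$. By the $C^1$ form of the Weierstrass theorem, some
polynomial $P_j$ is within $1/j$ of it in the $C^1$ norm on that cube. As
$\theta$ is $1$-Lipschitz, the functions $g_j:=P_j\circ\theta$ are bounded
in $\Lip_b(\R^k)$, and $g_j\to f$, $\nabla g_j\to\nabla f$ locally
uniformly. Since $b$ is locally bounded, every bounded Borel set $E$
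satisfies
$$
\int_E\delta f\,d\mu\;=\;\lim_j\int_E\delta g_j\,d\mu
\;=\;\lim_j\int_E b\cdot\nabla g_j\,d\mu\;=\;\int_E b\cdot\nabla f\,d\mu.
$$
This proves \eqref{eq_chain}. It follows that
$b_i=\cos x_i\,\delta(\sin x_i)-\sin x_i\,\delta(\cos x_i)$, so $b$ has a
bounded Borel representative.

The mollifications of an arbitrary $f\in\Lip_b(\R^k)$ are bounded in
$\Lip_b(\R^k)$ and converge uniformly to $f$, and their gradients converge
$m_k$-a.e.\ to $\nabla f$. The last two assertions now follow from the
continuity of $\delta$ and dominated convergence.
\end{proof}

%=========================================================================
\section{Derivations on Null Sets}

\subsection{Null Sets in $\R^k$}

Theorem \ref{thm_field} rests on the following lemma.

\begin{lemma}\label{lemma_flatten}
Let $x_1,\dots,x_N\in\R^k$ and $r,\e>0$. Suppose that the points
$p_0,\dots,p_N\in B(0,\e)$ have mutual distances at least $2r$. Then there
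is a $1$-Lipschitz map $G:\R^k\to\R^k$, with $|G-\id|\le\e$, that sends
$\bigcup_iB(x_i,r)$ into a finite union of hyperplanes.
\end{lemma}

\begin{proof}
For each permutation $\pi$ of $\{0,\dots,N\}$, consider the affine function
$$
\ell_\pi(y)\;:=\;p_{\pi(0)}\cdot y-\frac12\sum_{i=1}^N|x_i-p_{\pi(i)}|^2.
$$
Then $w:=\max_\pi\ell_\pi$ is convex and $\e$-Lipschitz. Let $G$ be its
proximal map, and let $H$ be the union of the hyperplanes
$\{\ell_\pi=\ell_\sigma\}$ over all pairs with $\pi(0)\ne\sigma(0)$. By
Lemma \ref{lemma_prox}, it suffices to show that if $y:=G(x)\notin H$, then
$x$ lies in none of the balls.

Choose $\pi$ with $w(y)=\ell_\pi(y)$, and put $p:=p_{\pi(0)}$. If
$\sigma(0)\ne\pi(0)$, then $\ell_\sigma(y)<\ell_\pi(y)$. If
$\sigma(0)=\pi(0)$, then $\ell_\sigma-\ell_\pi$ is a nonpositive constant.
So $w=\ell_\pi$ near $y$, and Lemma \ref{lemma_prox} gives $y=x-p$.

Now fix $i\in\{1,\dots,N\}$, put $q:=p_{\pi(i)}$, and let $\sigma$ be $\pi$
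with its values at $0$ and $i$ exchanged. Then
\begin{align*}
0\;<\;\ell_\pi(y)-\ell_\sigma(y)
&\;=\;(p-q)\cdot(x-p)-\tfrac12|x_i-q|^2+\tfrac12|x_i-p|^2\\
&\;=\;(p-q)\cdot(x-x_i)-\tfrac12|p-q|^2.
\end{align*}
Therefore $|x-x_i|>\frac12|p-q|\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_field}]
We may assume $K\neq\emptyset$. For $r>0$, let $\{x_1,\dots,x_N\}$ be a
maximal subset of $K$ with mutual distances at least $r$. The open set
$V:=\bigcup_iB(x_i,r)$ contains $K$. The balls $B(x_i,r/2)$ are disjoint
and lie in the $r$-neighborhood of $K$, whose measure tends to $m_k(K)=0$
as $r\to0$. Hence $Nr^k\to0$, and we fix $r$ so small that
$$
[0,\,2rN^{1/k}]^k\;\subset\;B(0,\e).
$$
This cube contains $(\lfloor N^{1/k}\rfloor+1)^k>N$ points of the lattice
$2r\Z^k$. Take $p_0,\dots,p_N$ among them, and let $G$ be the map from
Lemma \ref{lemma_flatten}.

Let $\nu$ be a unit normal to one of the hyperplanes that cover $G(V)$. On
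the preimage of this hyperplane, $\nu\cdot G$ is constant, so
$\nu\cdot DG\,\nu=0$ a.e.\ there. In an orthonormal basis containing $\nu$,
the other $k-1$ diagonal entries of $DG$ are at most $1$. Thus
$$
\Div G\;\le\;k-1\qquad m_k\text{-a.e.\ on } V.
$$
The map $\id-G$ is therefore $2$-Lipschitz, is bounded by $\e$, and has
divergence at least $1$ a.e.\ on $V$. Let $F$ be its mollification at a
scale smaller than $\operatorname{dist}(K,\R^k\setminus V)$.
\end{proof}

\subsection{Linearly Independent Derivations on $\R^k$}

We first convert linear independence into a pointwise condition.

\begin{lemma}\label{lemma_indep}
Let $\delta_1,\dots,\delta_n\in\U(\R^k,\mu)$ be linearly independent. Let
$M$ be the $k\times n$ matrix whose columns are their vector fields from
Lemma \ref{lemma_chain}. Then $\ker M(x)=\{0\}$ for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
The orthogonal projection $Q(x)$ onto $\ker M(x)$ is a bounded Borel
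function of $x$, because $Q=\lim_{t\downarrow0}t(tI+M^TM)^{-1}$. If
$\lambda$ is a column of $Q$, then
$\sum_i\lambda_i\,\delta_if=(M\lambda)\cdot\nabla f=0$ for all smooth
$f\in\Lip_b(\R^k)$. Lemma \ref{lemma_chain} gives
$\sum_i\lambda_i\delta_i=0$, so $\lambda=0$ $\mu$-a.e. Hence $Q=0$
$\mu$-a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigidity}]
Let $\delta_1,\dots,\delta_k$ be linearly independent. By Lemma
\ref{lemma_indep}, the matrix $M$ has an inverse $(a_{ij})$ at $\mu$-a.e.\
point. So for every smooth $f\in\Lip_b(\R^k)$,
$$
\partial_jf\;=\;\sum_{i=1}^k a_{ij}\,\delta_if\qquad\mu\text{-a.e.}
$$
Suppose that some null set has positive $\mu$-measure. By inner regularity,
there is then a compact null set $K$ with $\mu(K)>0$ on which all $a_{ij}$
are defined and bounded. Let $F_n=(F_n^1,\dots,F_n^k)$ be given by Theorem
\ref{thm_field} with $\e=1/n$. Each sequence $\{F_n^j\}_{n=1}^\infty$ is
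bounded in $\Lip_b(\R^k)$ and tends to $0$ uniformly. Since
$\chi_Ka_{ij}\in L^1(\R^k,\mu)$, the continuity of $\delta_i$ gives
$$
0\;<\;\mu(K)\;\le\;\int_K\Div F_n\,d\mu
\;=\;\sum_{i,j=1}^k\int_Ka_{ij}\,\delta_iF_n^j\,d\mu\;\longrightarrow\;0,
$$
a contradiction. Thus $\mu\ll m_k$, and the last assertion of Lemma
\ref{lemma_chain} shows that every derivation has the stated form.
\end{proof}

%=========================================================================
\section{Spaces Supporting a Poincar\'e Inequality}

\subsection{Calculus on Metric Spaces}

Let $(X,\rho,\mu)$ be as in Theorem \ref{thm_cheeger}, with the Poincar\'e
inequality understood as in \cite{HK}. By H\"older's inequality we may
assume $p>1$. For a Lipschitz function $f$ on $X$, put
$$
\Lip[f](x)\;:=\;\limsup_{y\to x}\frac{|f(y)-f(x)|}{\rho(x,y)}.
$$
A \emph{$k$-dimensional chart} $(U,\xi)$ is a Borel set $U$ with $\mu(U)>0$
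and a Lipschitz map $\xi:X\to\R^k$ with the following property. For each
Lipschitz $f$ and $\mu$-a.e.\ $x\in U$, there is a unique $a\in\R^k$ with
$\Lip[f-a\cdot\xi](x)=0$. Uniqueness for $f=0$ says that
\begin{equation}\label{eq_nondeg}
c(x)\;:=\;\min_{|a|=1}\Lip[a\cdot\xi](x)\;>\;0
\qquad\text{for $\mu$-a.e.\ } x\in U.
\end{equation}

We need one result on the Sobolev space $H^{1,p}(X,\mu)$; see
\cite[Thms 2.7, 4.48, 6.1]{Cheeger}.

\begin{thm}[Cheeger, 1999]\label{thm_reflexive}
The space $H^{1,p}(X,\mu)$ is a reflexive Banach space, continuously
included in $L^p(X,\mu)$. It contains every Lipschitz function $f$ with
bounded support, and for such $f$ we have
$\|f\|_{1,p}=\|f\|_{L^p}+\|\Lip[f]\|_{L^p}$.
\end{thm}

\subsection{Cheeger's Conjecture}

Reflexivity now supplies the weak continuity that derivations supplied
before. It is used in the same way in \cite[Sect 5]{Gong}.

\begin{proof}[Proof of Theorem \ref{thm_cheeger}]
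Condition \eqref{eq_nondeg} holds for a chart, and it holds for $\xi=\id$
on $U=X=\R^k$. For both parts it is therefore enough to show that
\eqref{eq_nondeg} implies $\xi_\#(\mu\lfloor U)\ll m_k$.

Suppose not. Then there are $c_0>0$ and a bounded Borel set $E\subset U$
such that $\mu(E)>0$, $c\ge c_0$ on $E$, and $\xi(E)$ is null. By inner
regularity of the finite measure $\xi_\#(\mu\lfloor E)$, we may shrink $E$
so that $\xi(E)$ lies in a compact null set $K$. Fix a Lipschitz function
$\eta$ with bounded support that equals $1$ on a ball containing $E$.

For smooth $\varphi\in\Lip_b(\R^k)$, put
$\tilde\varphi:=\eta\cdot(\varphi\circ\xi)$. If $x\in E$ and
$a=\nabla\varphi(\xi(x))$, then
$\Lip[\tilde\varphi](x)=\Lip[a\cdot\xi](x)\ge c_0|a|$. By H\"older's
inequality and Theorem \ref{thm_reflexive}, the linear functionals
$$
T_j(\tilde\varphi)\;:=\;\int_E(\partial_j\varphi)\circ\xi\,d\mu,
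\qquad 1\le j\le k,
$$
are well defined and bounded for $\|\cdot\|_{1,p}$. Extend them to
$H^{1,p}(X,\mu)$ by the Hahn--Banach theorem.

Let $F_n$ be given by Theorem \ref{thm_field} for $K$ and $\e=1/n$. For
each $j$, the functions $f_n^j:=\eta\cdot(F_n^j\circ\xi)$ are bounded in
$H^{1,p}(X,\mu)$ and tend to $0$ in $L^p(X,\mu)$. By reflexivity they tend
weakly to $0$ in $H^{1,p}(X,\mu)$. Hence
$$
0\;<\;\mu(E)\;\le\;\int_E(\Div F_n)\circ\xi\,d\mu
\;=\;\sum_{j=1}^kT_j(f_n^j)\;\longrightarrow\;0,
$$
a contradiction. Finally, a null set cannot contain $\xi(U)$, since it
would then have $\xi_\#(\mu\lfloor U)$-measure $\mu(U)>0$.
\end{proof}

\begin{rmk}[Coverings by stripes]
At the end of \cite{Gong}, it is observed that Cheeger's conjecture would
follow if null sets in $\R^k$ could be covered by neighborhoods of
Lipschitz hypersurfaces of small total thickness, a question from
\cite{ACP}. Our argument does not answer that question. It avoids it,
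because the divergence is the same in every orthonormal basis, so the
normals of the hyperplanes in Lemma \ref{lemma_flatten} need no control.
\end{rmk}

%=========================================================================
\end{document}
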